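\documentclass[11pt,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\LR}{\mathrm R}
\newcommand{\LE}{\mathrm E}
\newcommand{\LT}{\mathrm T}
\newcommand{\Rt}{\mathrm R^{t}}
\newcommand{\Fm}{\mathrm{Fm}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Cn}{\mathbf C}
\newcommand{\up}{{\uparrow}}
\newcommand{\val}[1]{\lVert #1\rVert}
\DeclareMathOperator{\hgt}{ht}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\begin{frontmatter}
\title{Relevant Logics: Bases of Admissible Rules, and Their Absence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper settles the axiomatization problem for the admissible rules of the principal relevant logics. For the logic R there is a basis of two rules: Ackermann's rule $\gamma$, which is disjunctive syllogism, and one rule whose premises are classically unsatisfiable. For the logics E and T, for the positive parts of R, E and T, and for R with the Ackermann constant, there is not even a recursively enumerable basis. In each of these six logics admissibility is $\Pi^0_2$-complete, already for rules with one fixed premise. In algebraic terms, the free relevant algebras generate a finitely based quasivariety, whereas the quasi-identities of the free De Morgan monoids cannot be recursively axiomatized.
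\end{abstract}
\end{frontmatter}

\section{Introduction}

This paper concerns the admissible rules of Anderson and Belnap's logics $\LR$ of relevant implication, $\LE$ of entailment and $\LT$ of ticket entailment \cite{AB75}. We also treat their positive parts $\LR^+$, $\LE^+$ and $\LT^+$, and the logic $\Rt$ of De Morgan monoids. Definitions can be found in Section~\ref{sec:prelim}.

A substitution \emph{unifies} a finite set $\Gamma$ of formulas if it turns each of them into a theorem. A rule $\Gamma/A$ is \emph{admissible} if every unifier of $\Gamma$ unifies $A$. A \emph{basis} is a set of admissible rules whose addition to the logic makes all admissible rules derivable. Explicit bases are known for intuitionistic logic \cite{Iem01}, for many transitive modal logics \cite{Jer05} and for \L ukasiewicz logic \cite{Jer10}.

In relevant logic, admissibility has been an issue from the beginning. Ackermann's system \cite{Ack56} had the primitive rule
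\[
p,\ \neg p\vee q\ /\ q. \tag{$\gamma$}
\]
Anderson and Belnap discarded it, and Meyer and Dunn \cite{MD69} proved that it remains admissible in $\LE$ and $\LR$. As far as we know, complete descriptions of the admissible rules have been obtained only for fragments and for much stronger systems. Slaney and Meyer \cite{SM92} showed that the implication--conjunction fragment of $\LR$ is structurally complete. Metcalfe \cite{Met16} found bases for fragments of R-mingle. Building on \cite{MR13}, Cabrer and Priestley \cite{CP18} identified the smallest algebras on which admissibility can be tested for the logics of finite Sugihara chains; their motivation was the search for a basis for R-mingle. For $\LR$ itself, Raftery and \'Swirydowicz \cite{RS16} showed that there are underivable rules which are admissible because their premises have no unifier.

We take up the basis problem for the main systems. Finite test algebras are not available here, since these logics are undecidable \cite{Urq84}. Nevertheless the answer for $\LR$ is very simple. Every admissible rule with classically satisfiable premises is derivable from $\gamma$, and all the others are derivable from
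\[
p,\ q,\ p\to\neg(p\to q)\ /\ r. \tag{$\pi$}
\]
For the other six logics the situation is as bad as it could be. Admissibility is a $\Pi^0_2$ property in any recursively axiomatized logic, and we show that in each of the six it is $\Pi^0_2$-complete. Thus none of them has a recursively enumerable basis. This does not follow from undecidability, as the case of $\LR$ demonstrates. It is particularly striking for $\Rt$, which is a conservative extension of $\LR$ by one constant. Earlier negative results on admissibility, for modal logics, are due to Chagrov \cite{Cha92} and to Wolter and Zakharyaschev \cite{WZ08}.

Our positive result combines a construction which Meyer and Routley \cite{MR74} devised for adding Boolean negation to $\LR$ with a substitution of the kind familiar from discriminator varieties \cite{Bur92}. The negative results rest on premises which forbid infinite chains of a certain kind, and whose unifiers can achieve this only by bounding the length of the chains. A related phenomenon in the modal logic K was exploited by Je\v r\'abek \cite{Jer15}. To analyse unifiers we use an algebra-valued form of Meyer's metavaluations \cite{Mey76}. To encode computations we adapt Knudstorp's tiling method \cite{Knu26}, and our countermodels, like Urquhart's \cite{Urq84}, come from vector spaces.

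Section~\ref{sec:prelim} collects the standard facts we need. Section~\ref{sec:R} establishes the basis for $\LR$ (Theorem~\ref{thm:R}). Section~\ref{sec:tools} sets up the tools common to the negative results. These are then proved separately for the constant-free case, in Section~\ref{sec:ET} (Theorem~\ref{thm:ET}), and for the monoid case, in Section~\ref{sec:Rt} (Theorem~\ref{thm:Rt}). Section~\ref{sec:sumup} draws consequences for free algebras and for unification.

\section{Relevant logics: preliminaries}\label{sec:prelim}

The material in this section is standard; see \cite{AB75,DR02,RM73}. The logic $\LT^+$ has the rules of modus ponens and adjunction, and the axioms
\begin{gather*}
A\to A,\qquad (A\to(A\to B))\to(A\to B),\\
(A\to B)\to((B\to C)\to(A\to C))\quad\text{(suffixing)},\\
(B\to C)\to((A\to B)\to(A\to C))\quad\text{(prefixing)},\\
A\wedge B\to A,\qquad A\wedge B\to B,\qquad A\to A\vee B,\qquad B\to A\vee B,\\
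A\wedge(B\vee C)\to(A\wedge B)\vee(A\wedge C),\\
(A\to B)\wedge(A\to C)\to(A\to B\wedge C),\qquad (A\to C)\wedge(B\to C)\to(A\vee B\to C).
\end{gather*}
For $\LE^+$ one adds $((A\to A)\to B)\to B$ and $\Box A\wedge\Box B\to\Box(A\wedge B)$, where $\Box A=(A\to A)\to A$. For $\LR^+$ one adds instead \emph{assertion}, $A\to((A\to B)\to B)$. The logics $\LT$, $\LE$ and $\LR$ have in addition
\[
(A\to\neg B)\to(B\to\neg A),\qquad \neg\neg A\to A,\qquad (A\to\neg A)\to\neg A.
\]
Finally, $\Rt$ extends $\LR$ by a constant $t$ and the axioms $t$ and $t\to(A\to A)$. In $\LR$ and $\Rt$ we write $A\cdot B$ for $\neg(A\to\neg B)$. The letter $L$ denotes one of these seven logics, and also its set of theorems. Every $L$ contains
\begin{equation}\label{eq:thms}
\begin{gathered}
(C\to(A\to B))\to((C\to A)\to(C\to B)),\\
(A\to B)\wedge A\to B,\qquad (A\to B)\wedge(B\to C)\to(A\to C).
\end{gathered}
\end{equation}
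For a finite non-empty set $P$ of variables, let $\Fm_P$ be the set of $t$-free formulas over $P$ and let $\iota_P=\bigwedge_{p\in P}(p\to p)$. Induction on $A$ gives
\begin{equation}\label{eq:iota}
\vdash\iota_P\to(A\to A)\qquad(A\in\Fm_P).
\end{equation}

A \emph{regular theory} is a set $D$ of formulas which contains the theorems and is closed under both rules. A \emph{$D$-theory} is a set $X$, closed under adjunction, such that $A\in X$ and $A\to B\in D$ imply $B\in X$. If $D=L$ we simply say \emph{theory}. The $D$-theory generated by $A$ is $\up A$. A $D$-theory is \emph{prime} if it contains a disjunct of each disjunction it contains. By the prime filter theorem, a $D$-theory which misses a set closed under $\vee$ extends to a prime $D$-theory which misses that set. All this applies equally within $\Fm_P$. For $D$-theories $X$ and $Y$, the set
\[
X\circ Y=\{\,B\mid A\to B\in X\text{ for some }A\in Y\,\}
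\]
is again a $D$-theory, and $X\circ\up A=\{B\mid A\to B\in X\}$.

\begin{lem}[calculus of theories]\label{lem:th}
Let $X$, $Y$ and $Z$ be $D$-theories.
\begin{enumerate}
\item[\rm(i)] $D\circ X\subseteq X$ and $X\circ X\subseteq X$.
\item[\rm(ii)] Each of $X\circ(Y\circ Z)$, $Y\circ(X\circ Z)$ and $(X\circ Z)\circ(Y\circ Z)$ is contained in $(X\circ Y)\circ Z$.
\item[\rm(iii)] If $A\to B\in X$ and $B\to C\in Y$, then $A\to C\in(X\circ Y)\cap(Y\circ X)$.
\item[\rm(iv)] If $X\circ Y\subseteq Z$ and $Z$ is prime, then $X\circ Y'\subseteq Z$ for some prime $Y'\supseteq Y$.
\end{enumerate}
\end{lem}
\begin{proof}
Items (i)--(iii) restate prefixing, suffixing and \eqref{eq:thms}. For (iv), the set of those $A$ for which $A\to B\in X$ for some $B\notin Z$ is closed under $\vee$ and misses $Y$.
\end{proof}

A \emph{De Morgan monoid} is a distributive lattice with a commutative monoid structure $(\cdot,t)$ and an operation $\neg$ such that $\neg\neg a=a$, $a\leq a\cdot a$, and $a\cdot b\leq c\Leftrightarrow a\cdot\neg c\leq\neg b$. One puts $f=\neg t$ and $a\to b=\neg(a\cdot\neg b)$; then $a\cdot b\leq c\Leftrightarrow a\leq b\to c$. A valuation \emph{verifies} a formula if its value is above $t$. The theorems of $\Rt$ are exactly the formulas verified by all valuations, and they include the theorems of the other six logics.

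Let $D\subseteq\Fm_P$ be a regular theory of $\LR$. The Lindenbaum algebra $\Fm_P/D$ is a De Morgan monoid with identity $\iota_P$, and $A\in D$ if and only if $\iota_P\leq A$ in this algebra. By \cite[Theorem~3.2]{MRW19} it has greatest element $\top$ and least element $\bot=\neg\top$, where
\[
\top=C\cdot C\quad\text{and}\quad C=\iota_P\vee\neg\iota_P\vee\textstyle\bigvee_{p\in P}(p\vee\neg p).
\]

A \emph{frame} $(K,R,{}^*,0)$ consists of a set, a ternary relation, an involution and a point. Writing $a\leq b$ for $R0ab$, one requires:
\begin{enumerate}
\item[(F1)] $a\leq a$ and $Raaa$;
\item[(F2)] $Rabc$ implies $Rbac$ and $Rac^*b^*$;
\item[(F3)] $a'\leq a$ and $Rabc$ imply $Ra'bc$;
\item[(F4)] if $Rabx$ and $Rxcd$, then $Rbcy$ and $Rayd$ for some $y$.
\end{enumerate}
We use two results of Routley and Meyer \cite{RM73}. First, the up-sets of a frame form a De Morgan monoid, with $t=\{a\mid 0\leq a\}$, $\neg X=\{a\mid a^*\notin X\}$ and
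\[
X\cdot Y=\{c\mid Rabc\text{ for some }a\in X,\ b\in Y\}.
\]
Secondly, if $D$ is a prime regular theory of $\LR$ or $\Rt$, the prime $D$-theories form a frame, the \emph{canonical frame} of $D$. Here $0=D$, $a^*=\{A\mid\neg A\notin a\}$, and $Rabc$ means $a\circ b\subseteq c$. The order is inclusion, and $A\mapsto\{a\mid A\in a\}$ is a valuation.

\begin{ex}[cones]
A \emph{cone} in a rational vector space $\mathbb V$ is a subset closed under multiplication by positive scalars. The cones form a De Morgan monoid $\Cn(\mathbb V)$, with $t=\{0\}$, $X\cdot Y=X+Y$ and $\neg X=\mathbb V\setminus(-X)$. Here $X\to Y=\{w\mid w+X\subseteq Y\}$.
\end{ex}

\section{A basis for the admissible rules of R}\label{sec:R}

In this section $L=\LR$, and $\vdash_\gamma$ denotes derivability when $\gamma$ is added to the rules. The first two lemmas are essentially known. The second is the construction of \cite{MR74}.

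\begin{lem}\label{lem:normal}
If $\Gamma\nvdash_\gamma B$, then some valuation in the up-sets of a frame with $0=0^*$ verifies $\Gamma$ but not $B$.
\end{lem}
\begin{proof}
Every $\neg(A\wedge\neg A)$ is a theorem, so $\gamma$ removes contradictions from disjunctions. Hence $\{C\mid\Gamma\vdash_\gamma C\}$ misses the closure under $\vee$ of $B$ and all formulas $A\wedge\neg A$. Extend it to a prime theory $D$ with the same property. Then $D$ is regular and contains exactly one of $A$ and $\neg A$ for each $A$. So $D=D^*$, and the canonical frame of $D$ serves.
\end{proof}

\begin{lem}[a new identity element]\label{lem:MR}
If $\Gamma\nvdash_\gamma B$, then some valuation in a De Morgan monoid with least element $t\wedge f$ verifies $\Gamma$ but not $B$.
\end{lem}
\begin{proof}
Take the frame $K$ given by Lemma~\ref{lem:normal}. Write $T(a,b,c)$ for $Rabc^*$, and $T_4(a,b,c,d)$ for $\exists x\,(T(a,b,x^*)\ \&\ T(x,c,d))$. Conditions (F2) and (F4) say that $T$ and $T_4$ are totally symmetric.

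Adjoin a new point $0'$ fixed by $^*$. Extend $T$ symmetrically by declaring that $T(0',a,b)$ holds exactly when $b=a^*$. On quadruples from $K$ the relation $T_4$ is unchanged, because the witness $0'$ can always be replaced by $0=0^*$. If one entry of a quadruple is $0'$, then $T_4$ holds exactly when $T$ holds of the other three. So we have a frame with base point $0'$, whose order is equality. In its algebra $t=\{0'\}$ and $f=K$, whence $t\wedge f=\emptyset$.

For an up-set $X$ of $K$, put $X'=X\cup\{0'\}$ if $0\in X$, and $X'=X$ otherwise. This map preserves $\cap$ and $\cup$, and it preserves $\neg$ because $0=0^*$. The sets $X'\cdot Y'$ and $(X\cdot Y)'$ agree on $K$ because $R0cc$ for all $c$. Each of them contains $0'$ exactly when $a\in X$ and $a^*\in Y$ for some $a\in K$; for the second set, note that $Rab0$ is equivalent to $a\leq b^*$. So the map preserves the values of $t$-free formulas. Finally, $0\in X$ if and only if $0'\in X'$.
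\end{proof}

The usefulness of the condition on $t\wedge f$ is that it permits definition by cases inside the logic.

\begin{prop}[satisfiable premises]\label{prop:sat}
Let $\Gamma\subseteq\Fm_{P_0}$ be finite and classically satisfiable. There is a unifier $\sigma$ of $\Gamma$ such that, for every $B\in\Fm_{P_0}$, if $\vdash\sigma B$ then $\Gamma\vdash_\gamma B$.
\end{prop}
\begin{proof}
Let $g$ be a two-valued assignment satisfying $\Gamma$. Take a new variable $q$, and form $\iota$, $\top$ and $\bot$ for $P=P_0\cup\{q\}$. Put
\[
\delta=\iota\wedge\textstyle\bigwedge\Gamma\wedge((\iota\wedge\neg\iota)\to\bot),
\qquad
\sigma p=\begin{cases}\delta\to p&\text{if }g(p)=1,\\ \delta\cdot p&\text{if }g(p)=0\end{cases}
\qquad(p\in P_0).
\]
To see that $\sigma$ unifies $\Gamma$, it suffices to show that $\sigma\Gamma\subseteq D$ for every prime regular theory $D\subseteq\Fm_P$. We calculate in $\Fm_P/D$. If $\delta\in D$, then $\Gamma\subseteq D$ and $\delta=\iota$, so $\sigma p=p$ for all $p\in P_0$ and we are done. Otherwise $\neg\delta\in D$, since $\delta\vee\neg\delta$ is a theorem. Then $\delta\leq\iota\wedge\neg\iota$, and
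\[
\delta\leq\delta\cdot\delta\leq(\iota\wedge\neg\iota)\cdot((\iota\wedge\neg\iota)\to\bot)\leq\bot.
\]
So $\sigma p$ is $\top$ or $\bot$ according as $g(p)$ is $1$ or $0$. The connectives act classically on $\{\bot,\top\}$. Hence each member of $\sigma\Gamma$ equals $\top$, and lies in $D$.

Now suppose that $\Gamma\nvdash_\gamma B$. Take the valuation given by Lemma~\ref{lem:MR}, and assign the value $t$ to $q$. Then $\iota$ has the value $t$, and therefore so has $\delta$. Thus $\sigma B$ has the same value as $B$, and is not a theorem.
\end{proof}

\begin{prop}[unsatisfiable premises]\label{prop:unsat}
If $\Gamma\subseteq\Fm_P$ is classically unsatisfiable, then $\top$, $\iota_P$ and $\top\to\neg(\top\to\iota_P)$ are derivable from $\Gamma$ in $\LR$.
\end{prop}
\begin{proof}
The first two formulas are theorems. Let $\Delta\subseteq\Fm_P$ be the regular theory generated by $\Gamma$, and let $d=\top\to\iota_P$. We must show that $d=\bot$ in $\Fm_P/\Delta$. Suppose not, and extend $\up d$ to a prime $\Delta$-theory $D$ which omits $\bot$. Since $d\leq\iota_P$ we have $\Delta\subseteq D$, so $D$ is regular. In $\Fm_P/D$ we have $\iota_P=\top\neq\bot$. By primeness, each element is above $\iota_P$ or below $\neg\iota_P$. So $\Fm_P/D$ is the two-element Boolean algebra, and $\Gamma\subseteq D$ is satisfiable, a contradiction.
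\end{proof}

\begin{thm}\label{thm:R}
The rules $\gamma$ and $\pi$ form a basis for the admissible rules of $\LR$, and neither can be omitted. A rule with classically satisfiable premises is admissible if and only if it is derivable using $\gamma$.
\end{thm}
\begin{proof}
The rule $\gamma$ is admissible by \cite{MD69}. Theorems of $\LR$ are tautologies, so the premises of $\pi$ have no unifier, and $\pi$ is admissible too. Let $\Gamma/B$ be admissible. If $\Gamma$ is satisfiable then $\Gamma\vdash_\gamma B$, by Proposition~\ref{prop:sat}. If not, Proposition~\ref{prop:unsat} and one application of $\pi$ yield $B$.

In $\Cn(\Q)$ the rule $\gamma$ holds, while $\pi$ fails for $p=\Q$, $q=\{0\}$ and $r=\emptyset$. In the product of the two-element Boolean algebra and the Sugihara chain $\{-1,0,1\}$, the rule $\pi$ holds vacuously, while $\gamma$ fails for $p=(1,0)$ and $q=(1,-1)$.
\end{proof}

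\section{Metavaluations and tilings}\label{sec:tools}

Our first tool will be used to show that a given substitution is not a unifier.

\begin{lem}[Metavaluation Lemma]\label{lem:meta}
Let $[\,\cdot\,]$ be a map from the formulas of $L$ to a De Morgan monoid such that
\begin{enumerate}
\item[\rm(i)] $t\leq[A]$ if $\vdash A$, \ $[A]\leq[B]$ if $\vdash A\to B$, \ and $[A]\wedge[B]\leq[A\wedge B]$;
\item[\rm(ii)] $[A\to B]\cdot[B\to C]\leq[A\to C]$.
\end{enumerate}
Let $\val{\,\cdot\,}$ be a map to the same algebra which preserves those of $\wedge,\vee,\neg,t$ that are in the language, and satisfies
\[
\val{A\to B}=(\val A\to\val B)\wedge[A\to B].
\]
If assertion is an axiom of $L$, assume also that $\val A\leq[A]$ for all $A$. Then $t\leq\val A$ for every theorem $A$.
\end{lem}
\begin{proof}
The property $t\leq\val A$ holds for $A=t$ and is preserved by both rules. For an axiom $F\to G$ it suffices, by (i), to show that $\val F\leq\val G$. This is immediate for $A\to A$, for the five lattice axioms, and for the last two negation axioms. It follows that $t\leq\val{A\to A}$. Hence $\val{(A\to A)\to B}\leq\val B$, and in particular $\val{\Box A}\leq\val A$.

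Each remaining axiom has the form $F\to(G_1\to G_2)$. Either $F$ is an implication or a conjunction of two implications, or the additional assumption applies. So $\val F\leq[F]\leq[G_1\to G_2]$, and we need only $\val F\cdot\val{G_1}\leq\val{G_2}$. For prefixing and suffixing this follows from (ii) and the law $(a\to b)\cdot(b\to c)\leq a\to c$. In the other cases it follows from $\val{A\to B}\leq\val A\to\val B$, $\val{\Box A}\leq\val A$ and the defining laws of De Morgan monoids.
\end{proof}

Call a number $e$ \emph{total} if the $e$th Turing machine halts on every input. The set of total numbers is $\Pi^0_2$-complete. We translate it into a tiling problem in the usual way, with some extra bookkeeping.

Let $\Lambda$ be a finite set of \emph{labels}, with binary relations $H$ and $V$, an element $\lambda_0$ and a subset $\Delta$. A \emph{tiling} is a map $\tau\colon\N^2\to\Lambda$ with $\tau(0,0)=\lambda_0$, $\tau(i,j)\,H\,\tau(i+1,j)$ and $\tau(i,j)\,V\,\tau(i,j+1)$. A \emph{row} is a sequence $\rho\colon\N\to\Lambda$ with $\rho(i)\,H\,\rho(i+1)$. Its \emph{height} $\hgt\rho$ is the least $i$ with $\rho(i)\in\Delta$, or $\infty$ if there is none. Relations on labels are extended to rows pointwise.

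\begin{lem}[labels]\label{lem:tiles}
From $e$ one can compute such data, and sets $\{\lambda_0\}\subseteq\Lambda_0\subseteq\Lambda_1\subseteq\Lambda$, with the following properties.
\begin{enumerate}
\item[\rm(i)] If $e$ is total, every tiling has $\tau(0,j)\in\Lambda_0$ for all $j$.
\item[\rm(ii)] If $e$ is not total, there is a tiling in which $\lambda_0$ occurs only at $(0,0)$, labels from $\Lambda_0$ occur only finitely often, and labels from $\Lambda_1$ occur only in column $0$.
\item[\rm(iii)] Each label has a \emph{parity} modulo $2$ and a \emph{residue} modulo $3$, and $\lambda_0$ has residue $0$. The relation $H$ changes the parity and preserves the residue. The relation $V$ preserves the parity and adds $1$ to the residue. The set $\Lambda_1$ is closed under $V$ and $V^{-1}$.
\item[\rm(iv)] Let $\rho$ be a row with $\rho(0)\in\Lambda_1$. Then $\hgt\rho=0$ if and only if $\rho(0)=\lambda_0$. If $\rho'$ is a row with $\rho\,V\rho'$, then $\hgt\rho'=\hgt\rho+1$.
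\end{enumerate}
\end{lem}
\begin{proof}
Use a one-way infinite tape whose first square carries a marker $\triangleright$ and is never scanned. Write configurations as infinite words, recording the state in the scanned square, so that the initial configuration on input $k$ is $\triangleright s1^k00\cdots$. Each letter of the next configuration is determined by the \emph{window} of three letters centred on the same square. A central $\triangleright$ always yields $\triangleright$, and a central letter recording a halting state yields nothing. Words are padded on the left with a second $\triangleright$.

A label consists of a window, a flag, a parity, a residue and a number $\kappa\in\{-1,0,1,2\}$. The label $\lambda_0$ is flagged, has window $\triangleright{\triangleright}s$, and has its other three entries zero. Any other flagged label must have $\kappa=-1$ and a window occurring in an initial configuration. Let $\Lambda_1$ consist of the flagged labels, $\Lambda_0$ of the flagged labels whose central letter is not $0$, and $\Delta$ of the labels with $\kappa=0$. Put
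\[
\mathcal K=\{(2,2),(2,1),(1,0),(0,-1),(-1,-1)\}.
\]
Both $H$ and $V$ impose the conditions on parity and residue in (iii). In addition, $\lambda\,V\mu$ requires that the windows overlap correctly, the flags agree, and $(\kappa_\lambda,\kappa_\mu)\in\mathcal K$. Likewise $\lambda\,H\mu$ requires that the window of $\lambda$ yields the central letter of $\mu$, and $(\kappa_\mu,\kappa_\lambda)\in\mathcal K$.

Column $0$ of a tiling spells either $\triangleright s111\cdots$ or an initial configuration. In the second case the successive columns spell an infinite run. This proves (i). For (ii), tile with an infinite run, flagging column $0$ only, and let $\kappa$ at $(i,j)$ be $i-j$ truncated to $[-1,2]$. For (iv), observe that $\kappa_{\rho'(i)}=0$ exactly when $\kappa_{\rho(i)}=1$, and that this happens exactly when $i\geq1$ and $\kappa_{\rho(i-1)}=0$.
\end{proof}

Take variables $h$, $v$, $o$ and $\ell_\lambda$ ($\lambda\in\Lambda$). For $\Sigma\subseteq\Lambda$ put $\ell[\Sigma]=o\vee\bigvee_{\mu\in\Sigma}\ell_\mu$. Write $H\lambda=\{\mu\mid\lambda\,H\mu\}$, and similarly for other relations, and let $V^\pm\lambda=V^{-1}\lambda\cup\{\lambda\}\cup V\lambda$. Let $\mathcal G_e$ consist of the following formulas, for all $\lambda\neq\mu$:
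\begin{enumerate}
\item[(G1)] $\ell_\lambda\to(h\to\ell_\lambda\vee\ell[H\lambda])$ \ and \ $\ell_\lambda\wedge(h\to\ell_\lambda)\to o$;
\item[(G2)] $\ell_\lambda\to(v\to\ell[V^\pm\lambda])$ \ and \ $v\to(\ell_\lambda\to\ell[V^\pm\lambda])$;
\item[(G3)] $o\to\ell_\lambda$, \ $\ell_\lambda\wedge\ell_\mu\to o$ \ and \ $v\to(o\to o)$.
\end{enumerate}

\begin{ex}[the standard valuation]\label{ex:std}
Let $\Q^{(\N)}$ be the space of finitely supported rational sequences, and let $|\xi|$ be the size of the support of $\xi$. Given a tiling $\tau$, the following cones in $\mathbb U=\Q^{(\N)}\times\Q^{(\N)}$ verify $\mathcal G_e$:
\begin{gather*}
\ell_\lambda=\{(\xi,\eta)\mid\xi\geq0,\ \tau(|\xi|,|\eta|)=\lambda\},\qquad o=\emptyset,\\
h=\{(\xi,0)\mid\xi\geq0,\ |\xi|=1\},\qquad v=\{(0,\eta)\mid|\eta|=1\}.
\end{gather*}
Indeed, adding a vector of $v$ changes $|\eta|$ by at most $1$. Adding a vector of $h$ increases $|\xi|$ by $0$ or $1$, and an increase, which changes the parity, is always possible.
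\end{ex}

Conversely, let $D$ be a regular theory containing $\mathcal G_e$. (What follows applies equally to a substitution instance of $\mathcal G_e$.) A \emph{cell} is a prime $D$-theory $p$ which omits $o$ and contains some $\ell_\lambda$. By (G3), this label $\lambda=\lambda(p)$ is unique. A cell $q$ is a \emph{horizontal successor} of $p$ if $p\circ\up h\subseteq q$ and $\lambda(p)\,H\,\lambda(q)$. A \emph{row of $p$} is the sequence of labels along an infinite path of horizontal successors starting at $p$. A cell $q$ is a \emph{vertical successor} of $p$ if $p\circ\up v\subseteq q$ or $\up v\circ p\subseteq q$. In that case (G2) gives $\lambda(p)\,V^{d}\,\lambda(q)$ for some $d\in\{-1,0,1\}$, where $V^0$ is equality. The residues determine $d$, which we call the \emph{slope}. The exchange argument in (ii) below comes from \cite{Knu26}.

\begin{lem}[Grid Lemma]\label{lem:grid}\hfill
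\begin{enumerate}
\item[\rm(i)] Every cell has a row.
\item[\rm(ii)] If $q$ is a vertical successor of $p$ of slope $d$, then for each row $\rho'$ of $q$ there is a row $\rho$ of $p$ with $\rho\,V^d\rho'$.
\item[\rm(iii)] Let $e$ be total. If $\lambda(p_0)=\lambda_0$ and, for all $j\in\N$, $p_{j+1}$ is a vertical successor of $p_j$ of slope $1$, then $\lambda(p_j)\in\Lambda_0$ for all $j$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider (i), and let $\lambda=\lambda(p)$. By (G1), $\ell_\lambda\notin p\circ\up h$. A prime extension of $p\circ\up h$ which omits $\ell_\lambda$ also omits $o$, and by (G1) it is a horizontal successor of $p$. Now iterate.

For (ii), let $q_1$ be a horizontal successor of $q$. For either kind of vertical successor, Lemma~\ref{lem:th}(ii) gives $\up v\circ(p\circ\up h)\subseteq q_1$. By Lemma~\ref{lem:th}(iv) there is a prime $p_1\supseteq p\circ\up h$ with $\up v\circ p_1\subseteq q_1$. It omits $o$, by (G3), and so by (G1) it is a cell with label in $\{\lambda(p)\}\cup H\lambda(p)$. Now $p_1$ has the parity of $q_1$, and $p$ has the parity of $q$. These differ, so $p_1$ is a horizontal successor of $p$. Comparing residues, we see that $q_1$ is a vertical successor of $p_1$ of slope $d$. Again we iterate.

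For (iii), start from a row of $p_m$ and apply (ii) $m$ times. This tiles $\N\times\{0,\dots,m\}$ with $\lambda(p_0),\dots,\lambda(p_m)$ in column $0$. By compactness there is a tiling with $\tau(0,j)=\lambda(p_j)$ for all $j$, and Lemma~\ref{lem:tiles}(i) applies.
\end{proof}

\section{Non-axiomatizability: constant-free case}\label{sec:ET}

In this section $L$ is one of $\LT^+$, $\LE^+$, $\LR^+$, $\LT$ and $\LE$. Take new variables $b_1,b_2,p_1,\dots,p_8$. Put $\beta=b_1\to b_2$ and $\hat p_i=\beta\wedge p_i$, and define
\begin{gather*}
x=\hat p_1\to\hat p_2,\qquad u_0=\hat p_1\to\hat p_3,\qquad u_1=\hat p_1\to\hat p_4,\qquad a=\hat p_5\to\hat p_6,\qquad U=u_0\vee u_1,\\
N=\textstyle\bigwedge_{i}(\hat p_i\to\hat p_i)\wedge(\hat p_7\to\hat p_8)\wedge\bigl(x\to(a\to x\vee U)\bigr)\wedge\bigl(x\wedge(a\to U)\to U\bigr).
\end{gather*}
Our fixed premise is
\[
\varphi=N\to(x\to U).
\]
The last two conjuncts of $N$ say that each point satisfying $x$ but not $U$ has an $a$-successor of the same kind. We unify $\varphi$ by bounding the length of chains of such points. For $k\geq1$, take new variables $c_i,d_i$ ($1\leq i\leq k$). Put $P_i=c_i\to\hat p_6$ and $Q_i=c_i\to\hat p_5$ for $1\leq i\leq k$, and $Q_{k+1}=\hat p_3$. Let $\sigma_k$ fix all variables except that
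\[
\sigma_kp_2=p_2\wedge Q_1\wedge\bigwedge_{i=1}^k(d_i\vee Q_{i+1}),\qquad
\sigma_kp_7=\bigvee_{i=1}^k(P_i\wedge d_i),\qquad
\sigma_kp_8=\bigwedge_{i=1}^kQ_{i+1}.
\]

\begin{prop}[unifiers, constant-free case]\label{prop:unif}
Each $\sigma_k\varphi$ is a theorem of $\LT^+$.
\end{prop}
\begin{proof}
We suppress $\sigma_k$, and write $A\sqsubseteq B$ for $\vdash N\to(A\to B)$. This relation is transitive, by \eqref{eq:thms}. It absorbs provable implications on either side, and it is closed under prefixing, suffixing, conjunction on the right and disjunction on the left. Since $\hat p_i\sqsubseteq\hat p_i$, we have $A\sqsubseteq A$ whenever $A$ is a lattice combination of formulas $\hat p_i$ and of implications having some $\hat p_i$ as one side.

The conjunct $\hat p_7\to\hat p_8$ gives $\beta\wedge P_i\wedge d_i\sqsubseteq Q_{i+1}$. By distribution, $\hat p_2\wedge P_i\sqsubseteq Q_{i+1}$. Put $x_i=\hat p_1\to Q_i$ and $y_i=\hat p_1\to P_i$. Then $\vdash x\to x_1$ and $x\wedge y_i\sqsubseteq x_{i+1}$. Prefixing gives $\vdash a\to(Q_i\to P_i)$, and then suffixing gives $\vdash x_i\to(a\to y_i)$.

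We prove $x\wedge x_i\sqsubseteq U$ by downward induction. For $i=k+1$ this holds because $x_{k+1}=u_0$. Assume it for $i+1$. Then $x\wedge y_i\sqsubseteq U$, and so $y_i\wedge(x\vee U)\sqsubseteq U$. Using the last two conjuncts of $N$, we obtain
\[
x\wedge x_i\ \sqsubseteq\ x\wedge(a\to y_i)\wedge(a\to x\vee U)\ \sqsubseteq\ x\wedge(a\to U)\ \sqsubseteq\ U.
\]
Taking $i=1$ gives $x\sqsubseteq U$.
\end{proof}

The next lemma constrains an arbitrary unifier. Put $Z=x\vee\beta$ and $Z_i=N\to u_i\vee\beta$ for $i=0,1$.

\begin{lem}[Loop Lemma]\label{lem:loop}
Let $\sigma$ unify $\varphi$. Let $S$ and $Y$ be theories such that $\sigma(N\to a)\in S$, $\sigma(N\to x)\in Y$ and $Y\circ S\subseteq Y$. Then $\sigma Z\in L$, or $\sigma(N\to Z)\in L\cup S$, or $\sigma Z_i\in Y$ for some $i$.
\end{lem}
\begin{proof}
We suppress $\sigma$, and suppose that the conclusion fails. Put
\[
X_0=L,\qquad X_1=L\circ\up N,\qquad X_2=S\circ\up N,\qquad X_3=Y\circ\up N.
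\]
Then $\beta$ lies in no $X_j$, and $x$ lies in $X_3$ only. Also $N\in X_1$, $a\in X_2$ and $u_0,u_1\notin X_3$. By Lemma~\ref{lem:th}(i) and (ii),
\[
X_0\circ X_j\subseteq X_j,\qquad X_j\circ X_j\subseteq X_j,\qquad X_1\circ X_j\subseteq X_j\ \ (j\geq1),\qquad X_3\circ X_2\subseteq X_3.
\]

Give $0\in\Q^3$ \emph{rank} $0$, and give a vector rank $j$ if its last non-zero coordinate is the $j$th and is positive. Other vectors have no rank. The rank of a sum of two ranked vectors is the maximum of their ranks. Let $[A]$ be the cone of those vectors which have a rank $j$ such that $A\in X_j$. Condition (i) of Lemma~\ref{lem:meta} is clear. Condition (ii) follows from the displayed inclusions and Lemma~\ref{lem:th}(iii). Define $\val{\,\cdot\,}$ by giving every variable the value $\emptyset$. For $\LR^+$, which has no negation, induction shows that $\val A\subseteq[A]$. So Lemma~\ref{lem:meta} applies in all five cases, and yields $\val N\subseteq\val{x\to U}$.

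Because $\beta$ is an implication, $\val\beta\subseteq[\beta]=\emptyset$. Hence $\val{\hat p_i\to A}=[\hat p_i\to A]$ for every $A$. It follows that $\val x$ is the set of vectors of rank $3$, and that $\val U$ contains none of them. Moreover $\val a$ consists of ranked vectors and contains those of rank $2$.

Let $w$ have rank $1$. Then $w\notin\val{x\to U}$. We obtain a contradiction by showing that $w\in\val N$. Each conjunct $A\to B$ of $N$ lies in $X_1$, so we need only check that $w+\val A\subseteq\val B$. This is vacuous when $A$ is some $\hat p_i$. It is vacuous for $A=x\wedge(a\to U)$ too, since adding a vector of rank $2$ to one of rank $3$ gives a vector outside $\val U$. For the remaining conjunct we need $\val x\subseteq\val{a\to x\vee U}$. This holds because $\val x+\val a\subseteq\val x$ and $a\to x\vee U\in X_1\circ X_3\subseteq X_3$.
\end{proof}

We now define the conclusions of our rules. Take one more variable $c$ and put $y=v\wedge(N\to a)$. Let $P$ consist of $c$ and the variables of $\varphi$ and $\mathcal G_e$. Let $\chi_e$ be the conjunction of $\iota_P$, the formulas in $\mathcal G_e$, the formula $o\to c$, and
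\begin{enumerate}
\item[(C1)] $\ell_\lambda\to c\vee(N\to x)$, for $\lambda\in\Lambda_0$;
\item[(C2)] $\ell_\lambda\wedge\bigl(y\to c\vee Z_i\vee\ell_\lambda\vee\ell[V^{-1}\lambda]\bigr)\to c$, for $\lambda\in\Lambda$ and $i=0,1$.
\end{enumerate}
Define
\[
\psi_e=\bigl(\chi_e\to(\ell_{\lambda_0}\to c)\bigr)\vee Z\vee(N\to Z)\vee\bigl(y\to(N\to Z)\bigr).
\]

\begin{prop}[admissibility, constant-free case]\label{prop:adm}
If $e$ is total, then $\varphi/\psi_e$ is admissible in $L$.
\end{prop}
\begin{proof}
Suppose that $\sigma$ unifies $\varphi$ but not $\psi_e$, and put
\[
D=\{A\in\Fm_P\mid\ \vdash\sigma(\chi_e\to A)\}.
\]
By \eqref{eq:iota} and prefixing, $D$ contains every implication in $\Fm_P$ which $\sigma$ unifies. In particular it contains all axioms in $\Fm_P$. It is closed under both rules, by \eqref{eq:thms}. So $D$ is a regular theory in $\Fm_P$ which contains $\chi_e$ and omits $\ell_{\lambda_0}\to c$. Choose a prime $D$-theory $q_0$ containing $\ell_{\lambda_0}$ and omitting $c$. It is a cell, because $o\to c\in D$.

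Let $s=c\vee\ell[\Lambda\setminus\Lambda_0]$, and define
\[
F_0(B)=s\vee B,\qquad F_{m+1}(B)=s\vee(y\to F_m(B)),\qquad \Theta_m=\textstyle\bigwedge_{j\leq m}F_j(N\to x).
\]

\noindent{\bf Claim.} For $m\geq1$ and $i=0,1$, the formula $\sigma(\Theta_m\to F_m(Z_i))$ is not a theorem.

\smallskip
Fix $i$, and let $q$ be a cell with label $\lambda$ which omits $c$. By (C2), $q\circ\up y$ has a prime extension omitting $c\vee Z_i\vee\ell_\lambda\vee\ell[V^{-1}\lambda]$. By (G2), this extension is a vertical successor of $q$ of slope $1$. We thus obtain cells $q_0,q_1,\dots$ which omit $c$, with $q_j\circ\up y\subseteq q_{j+1}$ and $Z_i\notin q_{j+1}$. By Lemma~\ref{lem:grid}(iii), none of them contains $s$. Working back from $q_m$, we find that $F_m(Z_i)\notin q_0$.

On the other hand, $D$ contains $\ell[\Lambda]\to s\vee(N\to x)$, by (C1), and $\ell[\Lambda]\to(y\to\ell[\Lambda])$, by (G2) and (G3). So it contains every $\ell[\Lambda]\to F_j(N\to x)$, and $\Theta_m\in q_0$. Hence the implication $\Theta_m\to F_m(Z_i)$ is not in $D$. The claim follows.

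\smallskip
We return to the full language. Define $F^\sigma_m$ in the same way as $F_m$, with $\sigma s$ and $\sigma y$ in place of $s$ and $y$. Put
\[
S=\up\sigma y,\qquad Y_m=\{B\mid\ \vdash\sigma\Theta_m\to F^\sigma_m(B)\}.
\]
The operator $F^\sigma_m$ is monotone and preserves conjunctions, up to provable implication. So $Y_m$ is a theory, and it contains $\sigma(N\to x)$. Since $F^\sigma_{m+1}(B)=F^\sigma_m(\sigma y\to\sigma s\vee B)$, we have $Y_m\circ S\subseteq Y_{m+1}$. Let $Y$ consist of the formulas which lie in all but finitely many $Y_m$. Then $S$ and $Y$ satisfy the hypotheses of Lemma~\ref{lem:loop}, and by the claim $\sigma Z_0,\sigma Z_1\notin Y$. Therefore $\sigma$ unifies one of the last three disjuncts of $\psi_e$, a contradiction.
\end{proof}

\begin{prop}[countermodel, constant-free case]\label{prop:cm}
If $e$ is not total, then some $\sigma_k\psi_e$ is not a theorem of $\LR$.
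\end{prop}
\begin{proof}
Take $\tau$ as in Lemma~\ref{lem:tiles}(ii), and $k$ such that $\tau(0,j)\notin\Lambda_0$ for $j\geq k$. Let $\mathbb V=\mathbb U\times\Q$, with elements $(\xi,\eta,r)$. Let $\Omega$ be the cone of all vectors $(0,r1_I,r)$, where $r>0$ and $1_I$ is the characteristic function of a finite set $I\subseteq\N$. Define subcones of $\Omega$ by conditions on $I$:
\[
\Omega_{<i}\colon\ |I|<i;\qquad
\Omega_0,\ \Omega_1\colon\ \textstyle\sum I\text{ is even, odd};\qquad
\Omega'\colon\ \tau(0,|I|)\in\Lambda_0.
\]
Let $J=\{(0,\eta,0)\mid\eta\geq0,\ |\eta|=1\}$. If adding a vector of $J$ leads from $\Omega$ into $\Omega$, then it adds exactly one element to $I$. From any vector of $\Omega$, both $\Omega_0$ and $\Omega_1$ can be reached in this way.

We work in $\Cn(\mathbb V\times\Q)$. For a cone $X\subseteq\mathbb V$, let $X^0$, $X^+$ and $X^{\geq}$ be its products with $\{0\}$, $\Q_{>0}$ and $\Q_{\geq0}$, and let $\overline X=\mathbb V\setminus X$. If $X\neq\emptyset$, then
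\[
X^+\to Y^+=(X\to Y)^{\geq}\qquad\text{and}\qquad X^0\to Y^+=(X\to Y)^+.
\]
Interpret the variables of $\mathcal G_e$ as in Example~\ref{ex:std}, with last coordinate $0$; the coordinate $r$ is arbitrary in $\ell_\lambda$, and is $0$ in $h$ and $v$. This verifies $\mathcal G_e$. Let $c$ be the complement of $\Omega^0$. Put $b_1=\{0\}^0$ and $b_2=\mathbb V^+$, so that $\beta=\mathbb V^+$, and put
\begin{gather*}
p_1=\{0\}^+,\qquad p_2=(\Omega')^+,\qquad p_3=(\overline{\Omega_0})^+,\qquad p_4=(\overline{\Omega_1})^+,\\
p_5=(\overline{-J})^+,\qquad p_6=(\overline{\{0\}})^+,\qquad c_i=(-\Omega_{<i})^0.
\end{gather*}
For $1\leq i\leq k$ we get $P_i=(\overline{\Omega_{<i}})^+$ and $Q_i=(J\to\overline{\Omega_{<i}})^+$. Hence $p_2\subseteq Q_1$, $p_2\cap P_i\subseteq Q_{i+1}$ for $i<k$, and $p_2\cap P_k=\emptyset$. Let $d_i$ be the complement of $P_i$. Then $\sigma_kp_2$ has the same value as $p_2$, and $\sigma_kp_7$ has the value $\emptyset$. After substitution we therefore have
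\[
x=(\Omega')^{\geq},\qquad u_i=(\overline{\Omega_i})^{\geq},\qquad a=J^{\geq},\qquad U=\mathbb V^{\geq}.
\]
Since $x$ and $x+a$ are contained in $U$, we have $0\in N$. So $(N\to A)\subseteq A$ for all $A$. Also $N$ is contained in $x\to x$ and in $a\to a$, whence $(N\to x)=x$ and $(N\to a)=a$. In particular $y=J^0$.

A vector which has a label in $\Lambda_0$ and lies outside $c$ belongs to $(\Omega')^0\subseteq x$. This gives (C1). Any vector of $\Omega^0$ can be moved by a vector of $y$ into $\Omega_i^0$, which misses $c$ and $Z_i$, and the residue of its label then increases by $1$. This gives (C2). So $0\in\chi_e$. But $(0,0,1,0)$ lies in $\ell_{\lambda_0}$ and not in $c$, so $0$ is not in the first disjunct of $\psi_e$. Nor is it in the other three, because $Z$ contains neither $0$ nor any vector of $J^0$.
\end{proof}

\begin{thm}\label{thm:ET}
In each of $\LE$, $\LT$, $\LR^+$, $\LE^+$ and $\LT^+$, admissibility is $\Pi^0_2$-complete, even for negation-free rules with the single premise $\varphi$. None of these logics has a recursively enumerable basis of admissible rules.
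\end{thm}
\begin{proof}
Theoremhood is $\Sigma^0_1$, so admissibility is $\Pi^0_2$. By Propositions~\ref{prop:unif}, \ref{prop:adm} and~\ref{prop:cm}, the rule $\varphi/\psi_e$ is admissible if and only if $e$ is total. The rules derivable from a recursively enumerable basis would form a $\Sigma^0_1$ set.
\end{proof}

\section{Non-axiomatizability: monoid case}\label{sec:Rt}

Now let $L=\Rt$. With both assertion and negation present, the last assumption of Lemma~\ref{lem:meta} rules out the construction in the Loop Lemma. We use part of a canonical frame instead. The heights of rows will allow us to control this part.

We keep the variables of $\mathcal G_e$, and otherwise start afresh. Take variables $x_0,x_1,x_2,a,b,z$, reading the subscripts modulo $3$. Put
\begin{gather*}
\varepsilon=t\wedge\neg t,\qquad \beta=o\cdot\varepsilon,\qquad \hat x_i=x_i\wedge\neg\beta,\qquad \hat a=a\wedge\neg\beta,\\
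N=t\wedge\hat x_0\wedge(z\to b)\wedge(\beta\cdot\hat a\to\beta)\wedge\textstyle\bigwedge_i\bigl(\hat x_i\to(\hat x_{i+1}\cdot\hat a)\vee\beta\bigr).
\end{gather*}
The fixed premise is $\varphi=N\to b\vee\beta$. Define $P^0_i=\hat x_i$ and $P^{m+1}_i=\hat x_i\wedge(P^m_{i+1}\cdot\hat a)$. Let $\sigma_k$ send $z$ to $P^k_0$ and fix the other variables.

\begin{prop}[unifiers, monoid case]\label{prop:unift}
Each $\sigma_k\varphi$ is a theorem of $\Rt$.
\end{prop}
\begin{proof}
Since $N$ has the conjunct $t$, the theory $\up\sigma_kN$ is regular. In its Lindenbaum algebra we have $\hat x_i\leq P^m_i\vee\beta$ for all $i$ and $m$. Indeed, the induction step is
\[
\hat x_i\leq\hat x_i\wedge\bigl(((P^m_{i+1}\vee\beta)\cdot\hat a)\vee\beta\bigr)\leq P^{m+1}_i\vee\beta.
\]
Hence $t\leq\hat x_0\leq P^k_0\vee\beta\leq b\vee\beta$, that is, $b\vee\beta\in\up\sigma_kN$.
\end{proof}

Let $\chi_e$ be the conjunction of $t$, the formulas in $\mathcal G_e$, and the following formulas, in which $\lambda$ ranges over $\Lambda_1$:
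\begin{enumerate}
\item[(D1)] $\ell_{\lambda_0}\to t\vee o$, \ $t\to\ell_{\lambda_0}$, \ $\ell_\lambda\to\neg o$, \ $\ell_\lambda\wedge\neg\ell_\lambda\to o$, \ $\ell_\lambda\to(o\to o)$;
\item[(D2)] $\ell_\lambda\to(\ell[V\lambda]\cdot v)\vee o$ \ and, if $\lambda\neq\lambda_0$, \ $\ell_\lambda\to(\ell[V^{-1}\lambda]\cdot v)\vee o$;
\item[(D3)] $\ell_\lambda\to(\varepsilon\cdot x_i)\vee o$, if $\lambda\in\Lambda_0$ has residue $i$, and $\ell_\lambda\wedge(\varepsilon\to x_i)\to o$, if $\lambda$ does not have residue $i$;
\item[(D4)] $\varepsilon\to o$, \ $v\to(\varepsilon\cdot a)\vee o$, \ $(\varepsilon\to b)\to o$, \ $\varepsilon\to N$.
\end{enumerate}
Put $\psi_e=\chi_e\to o$.

\begin{prop}[admissibility, monoid case]\label{prop:admt}
If $e$ is total, then $\varphi/\psi_e$ is admissible in $\Rt$.
\end{prop}
\begin{proof}
Suppose that $\sigma$ does not unify $\psi_e$. We suppress $\sigma$, and show that $\varphi$ is not a theorem. Choose a prime theory $D$ containing $\chi_e$ and omitting $o$. It is regular because $t\in D$. In its canonical frame, let $W$ be the set of points which omit $o$ and contain some power $v^n$, where $v^0=t$. Then $D\in W$. By (D1), (G2) and (G3), every $v^n\to\ell[\Lambda]$ is in $D$, so the members of $W$ are cells.

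Let $p$ be any cell with label $\lambda\in\Lambda_1$. By (D1), $p^*$ is a cell with the same label. By (D2), there are points $q$ and $r$ with $Rqrp$, $\ell[V\lambda]\in q$ and $v\in r$. Here $o\notin q$ by (G3), and then $o\notin r$ by (D1). So $q$ is a cell with label in $V\lambda$, and $r\in W$. We call $q$ an \emph{upper neighbour} of $p$. If $\lambda\neq\lambda_0$, we obtain in the same way a \emph{lower neighbour}, with label in $V^{-1}\lambda$. In both cases $p$ is a vertical successor of $q$, and $q^*$ is a vertical successor of $p^*$ because $Rp^*rq^*$. In particular,
\begin{equation}\label{eq:nb}
q\in W\Longrightarrow p\in W\qquad\text{and}\qquad p^*\in W\Longrightarrow q^*\in W.
\end{equation}

\noindent{\bf Claim 1.} Each $p\in W$ has its label in $\Lambda_1$, and all its rows have the same finite height $\hgt p$.

\smallskip
If $t\in p$ then $\lambda(p)=\lambda_0$, and the height is $0$. If $v^{n+1}\in p$, then $p$ is a vertical successor of a point $q$ containing $v^n$, which omits $o$ by (G3). By induction and Lemmas~\ref{lem:grid}(ii) and~\ref{lem:tiles}, the label of $p$ is in $\Lambda_1$ and every row of $p$ has height $\hgt q+d$, where $d$ is the slope.

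\smallskip
\noindent{\bf Claim 2.} With the induced structure, $W$ is a frame.

\smallskip
We show that $p\in W$ implies $p^*\in W$, by induction on $\hgt p$. If $\hgt p=0$, then $p$ and $p^*$ have label $\lambda_0$, so $t\in p^*$ by (D1). Otherwise let $q$ be a lower neighbour of $p^*$. Then $q^*\in W$ by \eqref{eq:nb}, and $\hgt q^*=\hgt p-1$. So $q\in W$ by induction, and $p^*\in W$ by \eqref{eq:nb}.

Only (F4) remains to be checked. Suppose that $Rbcy$ and $Rayd$, with $a,b,c,d\in W$. The first relation puts a power of $v$ into $y$. The second gives $o\notin y$, since $v^n\cdot o\to o\in D$ for all $n$. So $y\in W$.

\smallskip
\noindent{\bf Claim 3.} Each $p\in W$ has its label in $\Lambda_0$.

\smallskip
By Claim~2 and \eqref{eq:nb}, neighbours of members of $W$ lie in $W$. Passing to a lower neighbour reduces the height by $1$. So $p$ can be reached from a cell with label $\lambda_0$ by vertical successors of slope $1$. This sequence can be continued for ever: if $q$ is an upper neighbour of $p^*$, then $q^*$ is a vertical successor of $p$ of slope $1$. Now apply Lemma~\ref{lem:grid}(iii).

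\smallskip
We apply the Metavaluation Lemma in the De Morgan monoid of up-sets of $W$, with
\[
[A]=\{w\in W\mid\varepsilon\to A\in w\}.
\]
Since $\varepsilon\leq t$, we have $w\in[A]$ whenever $A\in w$, and condition (i) holds. Since $\varepsilon\leq\varepsilon\cdot\varepsilon$, we have $[A]\cdot[B]\subseteq[A\cdot B]$, which gives (ii). If $A$ is a variable of the full language or $t$, put $\val A=\{w\in W\mid A\in w\}$, and extend $\val{\,\cdot\,}$ recursively.

We show by simultaneous induction that $\val A\subseteq[A]$ and $\neg\val A\subseteq[\neg A]$. The only case which is not immediate is the second inclusion for an implication. Here
\[
\neg\val{A\to B}=(\val A\cdot\neg\val B)\cup\neg[A\to B].
\]
The first set lies in $[A]\cdot[\neg B]\subseteq[\neg(A\to B)]$. If $w$ lies in the second, then $A\to B\notin w^*$, so $\neg(A\to B)\in w$. Thus Lemma~\ref{lem:meta} applies. The two inclusions and the definition of fusion also give
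\begin{gather}
\varepsilon\cdot A\in w\ \Longrightarrow\ w\in\val A\ \Longrightarrow\ \varepsilon\to A\in w,\label{eq:sand}\\
\val{A\cdot B}=(\val A\cdot\val B)\cup\{w\in W\mid\varepsilon\cdot A\cdot B\in w\}.\label{eq:fus}
\end{gather}

\noindent{\bf Claim 4.} The base point $D$ lies in $\val N$, and $\val{b\vee\beta}=\emptyset$.

\smallskip
By (D4), the sets $[b]$ and $\val\varepsilon=\{w\in W\mid\varepsilon\in w\}$ are empty. So $\val b=\emptyset$ and, by \eqref{eq:fus}, $\val\beta=\emptyset$. Hence $\val{\hat x_i}=\val{x_i}$ and $\val{\hat a}=\val a$. By \eqref{eq:sand}, (D3) and Claim~3, $\val{x_i}$ is the set of members of $W$ of residue $i$. By \eqref{eq:sand} and (D4), $\val a$ contains each $r\in W$ with $v\in r$.

Now $D\in\val{t\wedge\hat x_0}$. Since $\varepsilon\to N\in D$, it suffices to check that $\val A\subseteq\val B$ for each remaining conjunct $A\to B$ of $N$. First, $\val z\subseteq[z]\subseteq[z\to b]\cdot[z]\subseteq[b]=\emptyset$. Secondly, $D$ contains $\varepsilon\cdot\beta\cdot\hat a\to\beta$ and $\beta\to o$, so $\val{\beta\cdot\hat a}=\emptyset$ by \eqref{eq:fus}. Finally, the existence of upper neighbours in $W$ gives $\val{\hat x_i}\subseteq\val{\hat x_{i+1}}\cdot\val{\hat a}\subseteq\val{\hat x_{i+1}\cdot\hat a}$.

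\smallskip
By Claim~4 and Lemma~\ref{lem:meta}, $\varphi$ is not a theorem.
\end{proof}

For the countermodel we replace cones by functions into the Sugihara chain $\mathbf Z_4=\{-2,-1,1,2\}$. In this De Morgan monoid $\neg m=-m$ and $t=1$. The product of two elements is the one of larger modulus, or their minimum if the moduli agree.

\begin{prop}[countermodel, monoid case]\label{prop:cmt}
If $e$ is not total, then some $\sigma_k\psi_e$ is not a theorem of $\Rt$.
\end{prop}
\begin{proof}
Take $\tau$ as in Lemma~\ref{lem:tiles}(ii), and $k$ such that $\tau(0,j)\notin\Lambda_0$ for $j\geq k$. Consider the functions $\mathbb U\to\mathbf Z_4$ which are invariant under positive scalars. They form a De Morgan monoid under the pointwise order, with
\[
(F\cdot G)(w)=\max_{w'+w''=w}F(w')\cdot G(w''),\qquad(\neg F)(w)=-F(-w).
\]
The functions $t$ and $\varepsilon$ have the values $1$ and $-1$ at $0$, and both are $-2$ elsewhere. Passing from $F$ to $\varepsilon\cdot F$ changes the value $1$ to $-1$, and passing to $\varepsilon\to F$ changes $-1$ to $1$. Other values are unaffected.

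The functions with values in $\{-1,1\}$ form a copy of the $t$-free reduct of $\Cn(\mathbb U)$. Interpret the variables of $\mathcal G_e$ in this copy, as in Example~\ref{ex:std}. Then $o$ and $\beta$ are constantly $-1$, and $\mathcal G_e$ is verified. The vectors with labels in $\Lambda_1$ are those of the form $(0,\eta)$. Their labels are invariant under change of sign, and only $0$ has label $\lambda_0$. This gives (D1). Such a vector differs by a member of $v$ from one with larger support and, unless it is $0$, from one with smaller support. This gives (D2).

Let $x_i$ be $2$ on the vectors whose label is in $\Lambda_0$ and has residue $i$, and let $a$ be $2$ on the cone $v$. Let these functions be $-2$ elsewhere, and let $b$ be constantly $-2$. Then (D3) and the first three formulas in (D4) are verified. The functions $\hat x_i$ and $\hat a$ arise from $x_i$ and $a$ by changing $2$ to $1$. Hence
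\[
\varepsilon\leq t\wedge\hat x_0,\qquad\varepsilon\cdot\beta\cdot\hat a\leq\beta,\qquad\varepsilon\cdot\hat x_i\leq\beta.
\]
If $P^k_0$ took a value other than $-2$, there would be vectors $w_0,\dots,w_k$ with $x_j(w_j)=2$ and with consecutive differences in $v$. The residues would force the support to grow by one at each step, contrary to the choice of $k$. So $P^k_0=b$, and $\varepsilon\leq\sigma_kN$. Thus $\sigma_k\chi_e$ is verified, while $o$ is not.
\end{proof}

Propositions~\ref{prop:unift}, \ref{prop:admt} and~\ref{prop:cmt} combine just as in the proof of Theorem~\ref{thm:ET}.

\begin{thm}\label{thm:Rt}
Admissibility in $\Rt$ is $\Pi^0_2$-complete, even for rules with one fixed premise. There is no recursively enumerable basis for the admissible rules of $\Rt$.\qed
\end{thm}

\section{Admissible rules of relevant logics: overview and applications}\label{sec:sumup}

Table~\ref{tab} summarises the results. The entry for $\LR$ combines Theorem~\ref{thm:R} with the $\Sigma^0_1$-completeness of theoremhood, which follows from the reductions in \cite{Urq84,Knu26}.

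\begin{table}[ht]
\centering
\begin{tabular}{lll}
logic & admissibility & basis\\ \hline
$\LR$ & $\Sigma^0_1$-complete & $\{\gamma,\pi\}$\\
$\Rt$ & $\Pi^0_2$-complete & none recursively enumerable\\
$\LE$, $\LT$ & $\Pi^0_2$-complete & none recursively enumerable\\
$\LR^+$, $\LE^+$, $\LT^+$ & $\Pi^0_2$-complete & none recursively enumerable
\end{tabular}
\caption{Admissible rules of the principal relevant logics}\label{tab}
\end{table}

The logic $\Rt$ is algebraized by De Morgan monoids, and $\LR$ by their $t$-free subreducts, the \emph{relevant algebras} (see \cite{MRW19}). Under this translation, admissible rules become the quasi-identities valid in the countably generated free algebra. Theorems~\ref{thm:R} and~\ref{thm:Rt} therefore have the following form.

\begin{coro}[free algebras]
The quasivariety generated by the free relevant algebras is finitely based. The quasi-equational theory of the free De Morgan monoids is $\Pi^0_2$-complete.
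\end{coro}

The proofs locate the source of this difference. The embedding in Lemma~\ref{lem:MR} moves the identity element, and this is permitted only when the identity has no name.

\begin{coro}[unification]
In $\LR$, each unifiable finite set $\Gamma\subseteq\Fm_P$ has a unifier $\sigma$ such that, for all $B\in\Fm_P$, the rule $\Gamma/B$ is admissible if and only if $\vdash\sigma B$. In each of the other six logics, some unifiable formula has no finite complete set of unifiers.
\end{coro}
\begin{proof}
The first statement follows from Proposition~\ref{prop:sat} and the admissibility of $\gamma$. Suppose that the relevant premise $\varphi$ had a finite complete set of unifiers. Then $\varphi/B$ would be admissible exactly when each of them, extended by sending the other variables of $B$ to distinct new variables, unified $B$. This condition is $\Sigma^0_1$, contrary to Theorems~\ref{thm:ET} and~\ref{thm:Rt}.
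\end{proof}

In the terminology of Cabrer and Metcalfe \cite{CM15}, the first statement says that $\LR$ has unitary exact type.

Although admissibility in $\LR$ is undecidable, Theorem~\ref{thm:R} often makes it easy to refute. A rule with classically satisfiable premises is inadmissible as soon as it fails in some algebra of cones, because $\gamma$ holds there. As an illustration, take Avron's rule
\[
p,\ (p\to(q\to q))\to(p\to q)\ /\ q,
\]
which is central to the bases in \cite{Met16}. It fails in $\Cn(\Q)$ for $p=\Q$ and $q=\Q_{>0}$, and so it is not admissible in $\LR$.

We note finally that the construction in Lemma~\ref{lem:MR} does not preserve the mingle axiom. Our theorems therefore make no assertion about R-mingle or about its finite-valued extensions studied in \cite{CP18}.

\end{document}
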